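\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=0.9in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{definition}{Definition}

\def\ex{{\rm ex}}
\def\ord{{\rm ord}}
\def\cF{\mathcal{F}}
\def\cC{\mathcal{C}}

\begin{document}

\title{The cost of ordering a hypergraph}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For a family $\cF$ of $r$-partite $r$-graphs, let $\ord(\cF)$ consist of all orderings of members of $\cF$ in which the $r$ parts are intervals. F\"uredi, Jiang, Kostochka, Mubayi and Verstra\"ete asked for which $\cF$ the bound $\ex(n,\cF)=O(n^{r-1})$ carries over to ordered $r$-graphs avoiding $\ord(\cF)$. Their splitting theorem shows that at most a factor $\log n$ is lost. They expected that some loss occurs for $r\ge3$, but had no example.

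For every $r\geq 3$ we give an explicit finite family with Tur\'an number $\Theta(n^{r-1})$ whose ordered Tur\'an number is $\Omega(n^{r-1}\log n/\log\log n)$. This is within a factor $\log\log n$ of the largest possible loss. For $r=2$ no finite family has an unbounded loss. With infinite families, the full factor $\log n$ is lost for every $r\geq2$.
\end{abstract}

\section{Introduction}

Throughout, $[n]=\{1,\dots,n\}$, logarithms are natural, and implied constants do not depend on $n$. An {\em $r$-graph} $H$ is a set of $r$-element sets, called edges, and $e(H)=|H|$. We often write $xyz$ for the edge $\{x,y,z\}$. Forbidden hypergraphs have no isolated vertices. The Tur\'an number $\ex(n,\cF)$ is the largest size of an $r$-graph on $n$ vertices containing no member of $\cF$. Up to a constant factor, this maximum is attained by an $r$-partite host:

\medskip
{\bf Proposition A.} (Erd\H os and Kleitman~\cite{EK}) {\em An $r$-graph $H$ has an $r$-partite subgraph with at least $(r!/r^r)\,e(H)$ edges.}
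\medskip

An $r$-graph is {\em ordered} if its vertices are linearly ordered. It is {\em interval $r$-partite} if there are intervals $I_1<\dots<I_r$ each of which meets every edge in exactly one vertex. We write $\ord(\cF)$ for the set of all interval $r$-partite orderings of members of $\cF$, and $\ex_\to(n,\ord(\cF))$ for the largest size of an ordered $r$-graph on $n$ vertices containing none of them.\footnote{In~\cite{FJKMV} the extremal function of a family is written as the minimum over its members. That quantity is at least the one used here, so our lower bounds apply to it as well.}

F\"uredi, Jiang, Kostochka, Mubayi and Verstra\"ete~\cite{FJKMV} found an ordered substitute for Proposition A, extending work of Pach and Tardos~\cite{PT} on graphs. We need the following case.

\medskip
{\bf Theorem B.} (\cite[Theorem 1.2]{FJKMV}) {\em Let $r\ge 2$ and $r-1\le\alpha\le r$, and let $H$ be an ordered $r$-graph with $n$ vertices and $dn^\alpha$ edges. For some $m\in[n]$, $H$ has an interval $r$-partite subgraph, with parts of size at most $m$, that has $\Omega(dm^\alpha)$ edges if $\alpha>r-1$ and $\Omega(dm^{\alpha}/\log n)$ edges if $\alpha=r-1$.}
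\medskip

Every interval $r$-partite subgraph of an $\ord(\cF)$-free $r$-graph is $\cF$-free. So for $\alpha>r-1$, the bound $\ex(n,\cF)=O(n^\alpha)$ implies $\ex_\to(n,\ord(\cF))=O(n^\alpha)$. At the exponent $r-1$, where many classical problems lie, Theorem B gives only
\begin{equation}\label{general}
\ex(n,\cF)=O(n^{r-1})\quad\Longrightarrow\quad \ex_\to(n,\ord(\cF))=O(n^{r-1}\log n).
\end{equation}
The logarithm is not needed when $\cF$ contains a forest~\cite[Theorem 1.6]{FJKMV}. The authors of~\cite{FJKMV} posed the problem of deciding for which families
\begin{equation}\label{question}
\ex(n,\cF)=O(n^{r-1})\quad\Longrightarrow\quad \ex_\to(n,\ord(\cF))=O(n^{r-1}).
\end{equation}
They believed that (\ref{question}) can fail for $r\geq3$, but knew no example.

Much more is now known when a {\em single} ordering is forbidden. Pettie and Tardos~\cite{PeT} found interval bipartite forests with extremal function $n2^{\Omega(\sqrt{\log n})}$, together with hypergraph analogs, and Gishboliner and Li~\cite{GL} proved the upper bound $n^{1+o(1)}$ for all interval bipartite forests. These lower bounds do not bear on (\ref{question}), since they disappear once all orderings of the forest are forbidden. As far as we know, no counterexample to (\ref{question}) has been given for $r\ge 3$.

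Our main result is that (\ref{question}) fails for finite families, by almost as much as (\ref{general}) allows. The families $\cF_r$ and $\cC_r$ below are defined in Section~\ref{families}.

\begin{thm}\label{main}
For every $r\geq3$, the finite family $\cF_r$ of $r$-partite $r$-graphs satisfies
\[
\ex(n,\cF_r)=\Theta(n^{r-1})\qquad\mbox{and}\qquad
\ex_\to(n,\ord(\cF_r))=\Omega\Bigl(\frac{n^{r-1}\log n}{\log\log n}\Bigr).
\]
\end{thm}

For infinite families, a much easier argument shows that (\ref{general}) is sharp.

\begin{thm}\label{infinite}
For every $r\geq2$, the family $\cC_r$ of $r$-partite $r$-graphs satisfies
\[
\ex(n,\cC_r)=\Theta(n^{r-1})\qquad\mbox{and}\qquad
\ex_\to(n,\ord(\cC_r))=\Theta(n^{r-1}\log n).
\]
\end{thm}

{\bf Remarks.}
\begin{itemize}
\item A finite family of graphs with linear Tur\'an number contains a forest, because graphs of any fixed girth can have superlinearly many edges. Hence (\ref{question}) holds for all finite families of $r$-partite $r$-graphs if and only if $r=2$.

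\item Construction 1 of~\cite{FJKMV} shows that Theorem B needs its logarithm: it is a dense ordered $r$-graph whose interval $r$-partite subgraphs are all sparse. Theorem~\ref{main} asks for more. The sparseness must follow from a finite list of unordered forbidden subgraphs, and no member of the list may appear, whichever way its parts are assigned to the intervals.

\item We do not characterize the families satisfying (\ref{question}). We also do not know whether a single $r$-graph can violate (\ref{question}), or whether a finite family can attain the bound in (\ref{general}).
\end{itemize}

\subsection{The forbidden families}\label{families}

Two distinct vertices of a $3$-graph are {\em adjacent} if some edge contains both. They are {\em twins} if there is a pair that forms an edge with each of them. Twins lie in the same part of every $3$-partition. A {\em root} is a distinguished edge whose vertices are listed in a specified order.

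\begin{definition}
A {\em square} with root $(x,y,z)$ is a $3$-graph $\{xyz,\,xyz',\,xy'z,\,xy'z'\}$ on five distinct vertices. A {\em fan} with root $(x,u,z_1)$ is a $3$-graph that is the union of
\begin{itemize}
\item[{\rm (i)}] edges $xuz_i$ and $xy_iz_i$ for $i=1,2,3$, where $u,y_1,y_2,y_3$ are distinct;
\item[{\rm (ii)}] for a vertex $x'\neq x$ and each $i=1,2,3$, an edge containing $x'$ and $y_i$;
\item[{\rm (iii)}] for a sequence $x=x_0,x_1,\dots,x_\ell=x'$ with $\ell\le4$ and each $t\in[\ell]$, two edges showing that $x_{t-1}$ and $x_t$ are twins.
\end{itemize}
Vertices and edges of a fan may coincide unless stated otherwise.
\end{definition}

In a fan, $x$ and $x'$ have the three common neighbors $y_1,y_2,y_3$. The edges in (i) and (iii) force these five vertices into parts that are determined by the root. To deal with every placement of the root, we glue copies along one edge in all possible orientations. (For gluing arguments in graphs, see Dong, Gao and Liu~\cite{DGL}.) If $S$ is disjoint from the vertex set of a hypergraph $R$, let $R+S=\{f\cup S:f\in R\}$.

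\begin{definition}\label{deffam}
For $r\ge3$, the family $\cF_r$ consists of the $r$-partite $r$-graphs $F$ having an edge $e$ such that
\begin{equation}\label{glue}
F=\bigcup_\tau\,\bigl(R_\tau+(e\setminus\tau)\bigr),
\end{equation}
where $\tau$ runs over the ordered triples of distinct vertices of $e$, and each $R_\tau$ is a square or a fan with root $\tau$.

For $r\geq2$, the family $\cC_r$ is defined in the same way, except that $\tau$ runs over the two-element subsets of $e$ and each $R_\tau$ is a graph cycle through the edge $\tau$.
\end{definition}

Different $R_\tau$ may overlap. A fan has at most $17$ edges, so a member of $\cF_r$ has at most $17r^3$ edges, and $\cF_r$ is finite up to isomorphism. The family $\cC_2$ is the family of even cycles.

Section~\ref{construction} contains the two ordered constructions. In Section~\ref{unordered} we bound the size of a $3$-graph without squares and fans, and in Section~\ref{proofs} we prove both theorems.

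\section{Constructions}\label{construction}

The first construction uses the idea behind Chinese remainder codes: two distinct integers in $[n]$ are congruent modulo at most two primes exceeding $n^{1/3}$. We apply it on about $\log n/\log\log n$ scales at once, with different primes on each scale.

\medskip
{\bf Construction 1:} {\em For all large $n$, an ordered $3$-partite $3$-graph $H_n$ with parts $X,Y,Z$ of size at most $n$ and
\[
e(H_n)\geq \frac{n^2\log n}{13\log\log n},
\]
such that no interval $3$-partite subgraph of $H_n$ is a square or a fan with root in $X\times Y\times Z$.}
\medskip

{\em The scales.} Let $L=\lceil(\log n)^2\rceil$. By Bertrand's postulate there are primes $s_1,s_2,\dots$ with
\[
n^{1/3}\le s_1\le 2n^{1/3}\qquad\mbox{and}\qquad Ls_j\le s_{j+1}\le 2Ls_j.
\]
Let $m$ be the largest integer with $s_{m+1}\le\sqrt n$. Then $L^m\le n$ and $2n^{1/3}(2L)^{m+1}>\sqrt n$. Hence, for large $n$,
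\begin{equation}\label{mbound}
\frac{\log n}{13\log\log n}\le m\le\frac{\log n}{\log L}.
\end{equation}
For $j\in[m]$ put $w_j=s_js_{j+1}$, so that $w_j\le n$.

Let $p_i$ be the $i$th prime, and for $j\in[m]$ let $P_j=\{p_i:s_j\le i<2s_j\}$. These sets are pairwise disjoint, and all their elements exceed $n^{1/3}$. By Chebyshev's bound $p_i=O(i\log i)$, every element of $P_j$ is at most $Cs_j\log n$, where $C$ is an absolute constant. For an integer $z$ define
\[
\pi_j(z)=p_{\,s_j+(z\bmod s_j)}\in P_j .
\]
Thus $\pi_j(z)=\pi_j(z')$ if and only if $z\equiv z'\pmod{s_j}$.

\smallskip
{\em The vertices.} Let $X$ and $Z$ be disjoint copies of $[n]$. For each $j\in[m]$, cut $Z$ into $\lceil n/w_j\rceil\le 2n/w_j$ intervals of size at most $w_j$, called the {\em windows of level $j$}. Windows of different levels are regarded as distinct. For a window $W$ of level $j$, let
\[
Y_W=\{(W,p,a):\ p\in P_j,\ 0\le a<p\},
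\]
and let $Y$ be the union of all the sets $Y_W$. By (\ref{mbound}), for large $n$,
\[
|Y|\le\sum_{j=1}^m\frac{2n}{s_js_{j+1}}\cdot Cs_j^2\log n
\le\frac{2Cnm\log n}{L}\le\frac{2Cn}{\log L}\le n .
\]
To order the vertices, list $X$ first and then $Z$, each in its natural order. Then insert every set $Y_W$ in the gap just before the first vertex of $W$, and after all of $X$. Vertices inserted in the same gap are ordered arbitrarily.

\smallskip
{\em The edges.} For every $x\in X$, $z\in Z$ and $j\in[m]$, take the edge $xyz$ with
\[
y=\bigl(W,\ \pi_j(z),\ x\bmod\pi_j(z)\bigr),
\]
where $W$ is the window of level $j$ containing $z$. This gives $mn^2$ edges, which is enough by (\ref{mbound}). Every edge satisfies $x<y<z$.

\begin{lem}\label{nosquare}
$H_n$ contains no square with root in $X\times Y\times Z$.
\end{lem}

\begin{proof}
Suppose that $xyz,xyz',xy'z,xy'z'$ are edges, where $x\in X$, $z,z'\in Z$, and $y,y'\in Y$ are distinct. The pair $xz$ lies in exactly one edge on each level, so $y$ and $y'$ have different levels, say $j<j'$. The prime of $y$ equals both $\pi_j(z)$ and $\pi_j(z')$, so $s_j$ divides $z-z'$. Likewise $s_{j'}$ divides $z-z'$. Both $z$ and $z'$ lie in the window of $y$, and so $|z-z'|<w_j\le s_js_{j'}$. As $s_j$ and $s_{j'}$ are distinct primes, $z=z'$.
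\end{proof}

The next lemma is the one that uses the order.

\begin{lem}\label{nofan}
In an interval $3$-partite subgraph $G$ of $H_n$, two distinct vertices of $X$ have at most two common neighbors in $Y$. Consequently $G$ contains no fan with root in $X\times Y\times Z$.
\end{lem}

\begin{proof}
We may assume that $G$ has an edge. Let $z^*$ be the first vertex of $Z$ that lies in an edge of $G$. Consider any edge $xyz$ of $G$, with $y\in Y_W$ and $z\in W$. The vertex $y$ lies in the second of the three intervals of $G$, and $z^*$ lies in the third. So $y<z^*\le z$. The first vertex of $Z$ after $y$ is the first vertex of $W$, and therefore $z^*\in W$. Thus $G$ uses at most one window on each level.

Let $(W,p,a)$ be adjacent in $G$ to distinct vertices $x,x'\in X$. Then $x\equiv a\equiv x'\pmod p$. The prime $p$ determines the level, hence the window $W$, and it also determines $a=x\bmod p$. So distinct common neighbors give distinct prime divisors of $x-x'$, each larger than $n^{1/3}$. Since $0<|x-x'|<n$, there are at most two.

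Finally, suppose that $G$ contains a fan with root $(x,u,z_1)\in X\times Y\times Z$. Each $y_i$ is a twin of $u$ and so lies in $Y$. The vertex $x'$ is joined to $x$ by a chain of twins and so lies in $X$. Then $x$ and $x'$ have three common neighbors in $Y$, a contradiction.
\end{proof}

This completes Construction 1. The second construction is the hypercube in its natural order. It is a subgraph of the graph of differences equal to powers of two, which is the standard source of logarithms in this subject (see~\cite{F,BG} and~\cite[Section 2]{FJKMV}).

\medskip
{\bf Construction 2:} {\em For $n=2^d$, an ordered graph $Q_n$ with $n$ vertices and $dn/2$ edges that has no interval bipartite cycle.}
\medskip

The vertices are $0<1<\dots<n-1$, and two are adjacent if their binary expansions differ in exactly one digit. Suppose that $Q_n$ has a cycle with interval parts $A<B$. Let $t$ be the highest digit changed by an edge of the cycle, and let $ab$ be such an edge, with $a\in A$ and $b\in B$. All vertices of the cycle agree in the digits above $t$. Digit $t$ is $0$ in $a$ and $1$ in $b$.

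Let $b'\in B$ be the other neighbor of $a$ on the cycle, and let $a'\in A$ be the other neighbor of $b$. The edges $ab'$ and $a'b$ change digits below $t$. Hence digit $t$ is $0$ in $b'$ and $1$ in $a'$. This gives $b'<a'$, contrary to $A<B$.

\section{Excluding squares and fans}\label{unordered}

We now show that the two conditions checked in Construction 1 force a quadratic bound. There is no order in this section.

\begin{thm}\label{rooted}
Let $H$ be a $3$-partite $3$-graph with parts $X,Y,Z$ of size at most $n$. If $H$ contains no square and no fan with root in $X\times Y\times Z$, then $e(H)\le14n^2$.
\end{thm}

\begin{proof}
As long as some pair in $X\times Z$ or $Y\times Z$ lies in exactly one edge, delete that edge. Each pair causes at most one deletion, so the remaining $3$-graph $G$ has
\begin{equation}\label{clean}
e(G)\ge e(H)-2n^2.
\end{equation}
From now on, adjacency and twins refer to $G$. For $x\in X$ and $u\in Y$, let
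\[
N(x,u)=\{y\in Y\setminus\{u\}:\ xuz,\,xyz\in G\mbox{ for some }z\in Z\}.
\]
Note that $y\in N(x,u)$ if and only if $u\in N(x,y)$, and that in this case $x$ is adjacent to both $u$ and $y$. Let $T$ be the set of pairs $(x,\{u,y\})$ with $y\in N(x,u)$. As there is no square, each element of $T$ arises from exactly one $z$. The number $d(x,z)$ of edges containing $x$ and $z$ is never $1$, and so
\begin{equation}\label{lowerT}
|T|=\sum_{x\in X,\,z\in Z}\binom{d(x,z)}2\ge\frac{e(G)}2 .
\end{equation}
We will prove that $|T|\le6n^2$.

Let $\Gamma$ be the graph on $X$ whose edges are the pairs of twins. The absence of fans gives the following.
\begin{itemize}
\item[$(*)$] If $x'\ne x$ is at distance at most $4$ from $x$ in $\Gamma$, then for every $u\in Y$, the vertex $x'$ is adjacent to at most two vertices of $N(x,u)$.
\end{itemize}

{\bf Step 1: partitioning $X$.} Let $B(x)$ consist of $x$ and its twins, and let $D(x)=\max_{u}|N(x,u)|$. If $y\in N(x,u)$, then $xyz\in G$ for some $z$. The pair $yz$ lies in a second edge, so $y$ is adjacent to a twin of $x$. By $(*)$, each twin accounts for at most two vertices of $N(x,u)$. Therefore
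\[
D(x)\le2|B(x)|\qquad\mbox{for all }x\in X.
\]

Go through $X$ in non-increasing order of $D(x)$. Call $x$ a {\em center} if $B(x)$ is disjoint from $B(c)$ for every earlier center $c$. Otherwise assign $x$ to an earlier center $c$ with $B(x)\cap B(c)\neq\emptyset$. Let $X_c$ consist of the center $c$ and the vertices assigned to it.

The sets $X_c$ partition $X$. Every $x\in X_c$ has $D(x)\le D(c)$ and is at distance at most $2$ from $c$ in $\Gamma$. In particular, $(*)$ applies to any two distinct vertices of $X_c$. Since the sets $B(c)$ are pairwise disjoint,
\begin{equation}\label{centers}
\sum_c D(c)\le2\sum_c|B(c)|\le 2n.
\end{equation}

{\bf Step 2: counting within one class.} Fix a center $c$. For $y\in Y$, let $\mu(y)$ be the number of vertices of $X_c$ adjacent to $y$. Write each element of $T$ with $x\in X_c$ as a triple $(x,u,y)$ with $\mu(u)\le\mu(y)$, breaking ties arbitrarily. We fix $u$ and count these triples. There are none if $\mu(u)=0$.

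If $\mu(u)=1$, then there is one choice for $x$, and there are at most $D(x)\le D(c)$ choices for $y$.

Suppose that $\mu(u)\ge2$, and let $x\in X_c$ be adjacent to $u$. Count the adjacent pairs $(x',y)$ with $x'\in X_c\setminus\{x\}$ and $y\in N(x,u)$. By $(*)$,
\[
\sum_{y\in N(x,u)}(\mu(y)-1)\le2|X_c|.
\]
All terms are non-negative, so at most $2|X_c|/(\mu(u)-1)$ vertices $y\in N(x,u)$ have $\mu(y)\ge\mu(u)$. There are $\mu(u)$ choices for $x$, and hence the number of triples is at most
\[
\frac{\mu(u)}{\mu(u)-1}\cdot2|X_c|\le4|X_c|.
\]

Summing over $u\in Y$ and over the centers, and using (\ref{centers}), we obtain
\[
|T|\le n\sum_c\bigl(D(c)+4|X_c|\bigr)\le6n^2.
\]
By (\ref{clean}) and (\ref{lowerT}), $e(H)\le2|T|+2n^2\le14n^2$.
\end{proof}

\section{Proofs of Theorems~\ref{main} and~\ref{infinite}}\label{proofs}

The {\em link} of a set $S$ in a hypergraph $H$ is $\{f\setminus S: S\subseteq f\in H\}$.

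\medskip
{\bf Proof of Theorem~\ref{main}.} We begin with the unordered upper bound. Let $H$ be an $\cF_r$-free $r$-graph on $n$ vertices. By Proposition A it has an $r$-partite subgraph $H'$, with parts $V_1,\dots,V_r$, such that $e(H')\ge(r!/r^r)\,e(H)$.

Let $(i,j,k)$ be an ordered triple of distinct elements of $[r]$, and let $e=\{v_1,\dots,v_r\}\in H'$, with $v_t\in V_t$ for all $t$. Call $e$ {\em bad for $(i,j,k)$} if the link of $e\setminus\{v_i,v_j,v_k\}$ in $H'$ contains no square and no fan with root $(v_i,v_j,v_k)$.

Fix a set $S$ with one vertex in each of the other $r-3$ parts, and consider the $3$-graph
\[
\{e\setminus S:\ S\subseteq e\in H',\ e\mbox{ is bad for }(i,j,k)\}.
\]
It has no square or fan with root in $V_i\times V_j\times V_k$, because such a root together with $S$ would not be bad. By Theorem~\ref{rooted} it has at most $14n^2$ edges. There are at most $n^{r-3}$ choices of $S$, so at most $14n^{r-1}$ edges are bad for $(i,j,k)$.

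If some edge $e$ were bad for no triple, we could choose all the $R_\tau$ in (\ref{glue}) so that their union $F$ lies in $H'$. Then $F$ would be $r$-partite and hence a member of $\cF_r$. So every edge of $H'$ is bad for some triple, and
\[
\ex(n,\cF_r)\le\frac{14\,r^{r+3}}{r!}\,n^{r-1}.
\]

For the unordered lower bound, take $F\in\cF_r$ with distinguished edge $e$. Given $v\in e$, choose $\tau$ with $v$ in the second position. Some edge of $R_\tau$ misses $v$. Thus no vertex lies in all edges of $F$, and the $r$-sets through a fixed vertex show that $\ex(n,\cF_r)\ge\binom{n-1}{r-1}$.

It remains to prove the ordered lower bound. Take $H_n$ from Construction 1, and place new intervals $U_1<\dots<U_{r-3}$, each of size $n$, before all of its vertices. Let $H^*$ consist of the sets formed by an edge of $H_n$ and one vertex from each $U_t$. Then $H^*$ has at most $rn$ vertices and $n^{r-3}e(H_n)$ edges.

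Suppose that $H^*$ has an interval $r$-partite subgraph $F$ whose underlying $r$-graph belongs to $\cF_r$. Let $e$ be its distinguished edge, and let $\tau=(x,y,z)$ list the vertices of $e$ in $X$, $Y$ and $Z$, in this order. Definition~\ref{deffam} provides $R_\tau$ for every ordered triple, and in particular for this one. The set $e\setminus\tau$ has one vertex in each $U_t$, so $R_\tau$ is a subgraph of $H_n$. It is interval $3$-partite, since each of its edges consists of the last three vertices of an edge of $F$. But $R_\tau$ is a square or a fan with root in $X\times Y\times Z$, contrary to Lemmas~\ref{nosquare} and~\ref{nofan}.

Hence, for all large $n$,
\[
\ex_\to(rn,\ord(\cF_r))\ge\frac{n^{r-1}\log n}{13\log\log n}.
\]
Adding isolated vertices covers the orders not divisible by $r$. \qed

\medskip
{\bf Proof of Theorem~\ref{infinite}.} We follow the same plan with pairs in place of triples. Let $H'$ be an $r$-partite $\cC_r$-free $r$-graph on $n$ vertices, with parts $V_1,\dots,V_r$. Call $e=\{v_1,\dots,v_r\}$ {\em bad for $\{i,j\}$} if $v_iv_j$ lies on no cycle in the link of $e\setminus\{v_i,v_j\}$.

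For a fixed set $S$ with one vertex in each of the other $r-2$ parts, the bad edges through $S$ form a forest in the link of $S$. So at most $n^{r-1}$ edges are bad for $\{i,j\}$. Every edge is bad for some pair, since $H'$ is $\cC_r$-free. Hence $e(H')\le\binom r2n^{r-1}$, and Proposition A gives $\ex(n,\cC_r)=O(n^{r-1})$. As before, no vertex lies in all edges of a member of $\cC_r$, so $\ex(n,\cC_r)\ge\binom{n-1}{r-1}$.

The ordered upper bound now follows from (\ref{general}). For the lower bound, let $n=2^d$ and place $r-2$ intervals of size $n$ before the graph $Q_n$ of Construction 2. Extend every edge of $Q_n$ in all ways by one vertex from each interval. The resulting ordered $r$-graph has $(r-1)n$ vertices and $dn^{r-1}/2$ edges.

Suppose that it contains a member of $\ord(\cC_r)$, and let $\tau$ be the last two vertices of the distinguished edge. Then $R_\tau$ is an interval bipartite cycle in $Q_n$, which is impossible. After adding isolated vertices, we obtain $\ex_\to(N,\ord(\cC_r))=\Omega(N^{r-1}\log N)$ for all large $N$. \qed

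\end{document}
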